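\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcounter{numpar}[section]
\renewcommand*{\thenumpar}{\thesection.\arabic{numpar}}
\newcommand*{\newpar}{\par\refstepcounter{numpar}\medskip\textbf{\thenumpar. }}
\newcounter{numitem}[section]
\newcommand*{\newitem}{\par\refstepcounter{numitem}\medskip\textbf{\thenumitem. }}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\PP}{\mathsf P}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The semimartingale property at an exit time]
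{A short proof of the criterion for the semimartingale property
at the exit time of a diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a one-dimensional diffusion absorbed at the endpoints of its
state space, and let $g$ be a difference of two convex functions.
Mijatovi\'c and Urusov found an integral test that decides whether $g(Y)$
is a semimartingale. Their proof rests on a zero-one law for additive
functionals, which they obtain from the Ray-Knight theorem. We derive
both halves of this law from one application of the It\^o-Tanaka formula
and the fact that a continuous local martingale cannot tend to $+\infty$
or to $-\infty$. This gives a short proof of the test in full generality,
and of the classification of non-semimartingales into two kinds. The proof
uses no time change, no Markov property and no information about the law
of the local time.
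\end{abstract}

\maketitle

%============================================
\section{Introduction}
\label{sec:intro}
A function of a diffusion may be a semimartingale strictly before the
diffusion reaches the boundary, and cease to be one at that moment.
Mijatovi\'c and Urusov \cite[Th.~3.2]{MU15} determined exactly when this
happens. The purpose of this note is to give a simpler proof of their
theorem.

\newpar
The idea can be seen in the following example.

\begin{example}
\label{ex:BM}
Let $\tau$ be the time at which a Brownian motion $B$ with $B_0=1$ first
hits zero, and let $g\in C([0,\infty))\cap C^2((0,\infty))$. For $t<\tau$
the drift of $g(B)$ has variation
$V_t=\frac12\int_0^t|g''|(B_u)\,du$, and the issue is whether $V_\tau$ is
finite. Define $v$ by $v''=|g''|$ and $v(1)=v'(1)=0$. By It\^o's formula,
\[
v(B_t)-V_t,\quad t\in[0,\tau),
\]
is a continuous local martingale. As $t\uparrow\tau$, its first term tends
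to the constant $v(0+)=\int_0^1y|g''(y)|\,dy\in[0,\infty]$ and its second
term tends to $V_\tau\in[0,\infty]$. If exactly one of these limits were
infinite, the local martingale would tend to $+\infty$ or to $-\infty$,
which is impossible. Hence, almost surely, $V_\tau<\infty$ if and only if
$\int_0^1y|g''(y)|\,dy<\infty$.
\end{example}

We shall see that the same argument works for every diffusion under the
Engelbert-Schmidt conditions and every difference of convex functions.

\newpar
Let us compare this with the known proofs. The main step in \cite{MU15} is
an integral test for the finiteness of $\int L^y_\zeta\,\nu(dy)$, where
$L$ is the local time of the diffusion, $\zeta$ its exit time and $\nu$ a
positive measure. The delicate half is that divergence of the test
integral makes the functional infinite almost surely, and not only in
mean. In \cite[Sec.~6]{MU15} the functional is transferred to Brownian
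motion by a change of scale and time. The Ray-Knight theorem then turns
the local time into a squared Bessel process, and an estimate that
replaces Jeulin's lemma finishes the proof. It is also pointed out in
\cite{MU15} that the semimartingale criterion can be deduced, again by a
change of scale and time, from the criterion for killed Brownian motion
due to \c{C}inlar, Jacod, Protter and Sharpe \cite[Th.~5.9]{CJPS80}.

Further proofs are available for functionals of the form
$\int_0^\zeta f(Y_u)\,du$. One of the two proofs in \cite{MU12}, where the
earlier history can be found, combines Williams' time reversal with a
result on Bessel processes. Khoshnevisan, Salminen and Yor \cite{KSY06}
and Cui \cite{Cui14} avoid the Ray-Knight theorem. Under additional
assumptions they represent the functional as the lifetime of a
time-changed diffusion and appeal to Feller's boundary test. A second
approach in \cite{KSY06} uses Khas'minskii's lemma.

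None of these tools is needed below. Their place is taken by
Lemma~\ref{lem:key}, whose proof is that of Example~\ref{ex:BM}. It treats
convergence and divergence together. It also applies directly to measures
that are singular or vanish on intervals, as the semimartingale problem
requires.

\newpar
The ingredients of the argument have clear precedents. The function $v$ is
Feller's test function with the speed measure replaced by another measure,
and its use for bounding mean exit times is classical (see
\cite[Sec.~5.5.C]{KS91}). The closest precedent is in \cite{MU15} itself.
In the proof of Theorem~3.7 there (Section~7, item~7), an eventually
monotone drift is shown to converge on the grounds that the local
martingale part cannot have an infinite limit. Moreover, convex functions
are built from the Jordan decomposition of $g''$ in the proof of
\cite[Th.~5.4]{MU15}. Our observation is that the first of these
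arguments, applied to $v$ in place of $g$ and read in \emph{both}
directions, proves the integral test itself. The routine passage from the
test to the semimartingale property follows \cite[Sec.~7]{MU15} and is
written out in full. No result of \cite{MU15} is assumed.

Section~\ref{sec:set} fixes the setting and lists the textbook facts that
we use. The theorems are stated in Section~\ref{sec:char}.
Section~\ref{sec:add} contains the integral test and
Section~\ref{sec:proofs} the proofs of the theorems.

%============================================
\section{Setting and Notations}
\label{sec:set}

\newpar
We work in the setting of \cite{MU15}, on a filtered probability space
satisfying the usual conditions. Let $J=(l,r)$ with
$-\infty\le l<r\le\infty$. Let $\mu,\sigma\colon J\to\bbR$ be Borel
functions such that $\sigma$ has no zeros and $1/\sigma^2$, $\mu/\sigma^2$
are locally integrable on $J$ (the Engelbert-Schmidt conditions). The
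process $Y$ solves
\[
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\quad Y_0=x_0\in J,
\]
up to its exit time $\zeta$ from $J$, where $W$ is a Brownian motion. On
$\{\zeta<\infty\}$ it tends to an endpoint as $t\uparrow\zeta$ and remains
there afterwards. For $e\in\{l,r\}$ put
\[
\Lambda_e=\Big\{\lim_{t\uparrow\zeta}Y_t=e\Big\}.
\]
We say that $Y$ \emph{exits at} $e$ if
$\PP(\Lambda_e\cap\{\zeta<\infty\})>0$. The scale function $s$ and its
derivative $\rho$ are
\[
\rho(x)=\exp\Big\{-\int_{x_0}^x\frac{2\mu}{\sigma^2}(y)\,dy\Big\},
\qquad s(x)=\int_{x_0}^x\rho(y)\,dy,
\]
and $s(l)$, $s(r)$ are defined as limits. For a positive measure $\nu$ on
$J$ and an endpoint at which $s$ is finite, the test integral is
\[
I_l(\nu)=\int_{(l,x_0]}\frac{s(y)-s(l)}{\rho(y)}\,\nu(dy),
\quad\text{resp.}\quad
I_r(\nu)=\int_{(x_0,r)}\frac{s(r)-s(y)}{\rho(y)}\,\nu(dy).
\]
All measures on $J$, signed or not, are assumed to be locally finite. The
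finiteness of $I_e(\nu)$ therefore depends only on the behaviour of $\nu$
near~$e$.

\newpar
Choose $a_n\downarrow l$ and $b_n\uparrow r$ with $l<a_n<x_0<b_n<r$, and
set
\[
\tau_n=n\wedge\inf\{t\ge0:Y_t\notin(a_n,b_n)\},
\]
so that $\tau_n<\zeta$ and $\tau_n\uparrow\zeta$. A process $N$ is a
\emph{continuous local martingale on} $[0,\zeta)$ if every $N^{\tau_n}$ is
a continuous local martingale. The next proposition is standard
(cf.~\cite[Ch.~IV, Ex.~1.48 and Ch.~V, Prop.~1.8]{RY99}). Its elementary
proof is recalled in Appendix~\ref{app}.

\begin{proposition}
\label{prop:mart}
Let $N$ be a continuous local martingale on $[0,\zeta)$ with $N_0=0$.

(i) Almost surely, either $\la N\ra_\zeta<\infty$ and $N_t$ has a finite
limit as $t\uparrow\zeta$, or $\la N\ra_\zeta=\infty$ and
$\limsup_{t\uparrow\zeta}N_t=-\liminf_{t\uparrow\zeta}N_t=\infty$. In
particular, almost surely $N_t$ tends neither to $+\infty$ nor to
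$-\infty$.

(ii) If a finite limit $N_\zeta$ exists a.s.\ on $\{\zeta<\infty\}$, then
$(N_{t\wedge\zeta})_{t\ge0}$ is a continuous local martingale on
$[0,\infty)$.
\end{proposition}

\newpar
Let $L^y_t$, $y\in J$, $t<\zeta$, be the semimartingale local time of $Y$.
We use the following properties from \cite[Ch.~VI, \S1]{RY99}. The local
time is continuous and nondecreasing in $t$, c\`adl\`ag in $y$, and zero
for $y$ outside the compact set $Y([0,t])$. For each $y$, the measure
$dL^y_u$ is a.s.\ carried by $\{u:Y_u=y\}$. For Borel $h\ge0$ we have the
occupation times formula
$\int_0^t(h\sigma^2)(Y_u)\,du=\int_Jh(y)L^y_t\,dy$.

For a signed measure $\nu$ on $J$ it follows that
\[
A^\nu_t=\int_JL^y_t\,\nu(dy),\quad t\in[0,\zeta),
\]
is a finite continuous process of locally finite variation. If $\nu\ge0$,
it increases to a limit $A^\nu_\zeta\in[0,\infty]$ as $t\uparrow\zeta$.

Call $f\colon J\to\bbR$ a \emph{dc function} if it is a difference of two
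convex functions. Equivalently, $f$ is a primitive of a right-continuous
function $f'_+$ of locally finite variation. With $f''(dy)$ denoting the
Stieltjes measure of $f'_+$, define
\begin{equation}
\label{eq:nu}
\nu_f(dy)=\frac12f''(dy)+\frac{f'_+\mu}{\sigma^2}(y)\,dy
=\frac{\rho(y)}2\,d\Big(\frac{f'_+}{\rho}\Big)(y).
\end{equation}
The second equality is the product rule, because $1/\rho$ is locally
absolutely continuous with derivative $2\mu/(\rho\sigma^2)$. Apply the
It\^o-Tanaka formula \cite[Ch.~VI, Th.~1.5]{RY99} to each $Y^{\tau_n}$,
and rewrite the $du$-integral by the occupation times formula. This gives
\begin{equation}
\label{eq:IT}
f(Y_t)=f(x_0)+M^f_t+A^{\nu_f}_t,\quad t\in[0,\zeta),
\end{equation}
where $M^f_t=\int_0^t(f'_-\sigma)(Y_u)\,dW_u$ is a continuous local
martingale on $[0,\zeta)$.

For instance, $\nu_s=0$ and so $s(Y)=M^s$. By
Proposition~\ref{prop:mart}(i), $s(e)$ is thus finite whenever $Y$ exits
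at~$e$.

%============================================
\section{Characterisation of the Semimartingale Property}
\label{sec:char}
From now on we assume that
\begin{equation}
\label{eq:ass}
\begin{gathered}
g\text{ is a dc function on }J\text{ with a finite limit }g(e)\\
\text{at each endpoint }e\text{ at which }Y\text{ exits.}
\end{gathered}
\end{equation}
Then $g(Y)$ is a real-valued continuous process on $[0,\infty)$. We write
$M=M^g$ and $A=A^{\nu_g}$. The variation process of $A$ is denoted by
$\Var A$, and the variation measure of $\nu_g$ by $|\nu_g|$.

The main result is the following. When $Y$ exits at $l$ only, it is
\cite[Th.~3.2]{MU15}. The statement also covers the remaining cases (A),
(C) and~(D) of that paper.

\begin{theorem}[Mijatovi\'c and Urusov]
\label{th:main}
Assume \eqref{eq:ass}. The process $g(Y)$ is a semimartingale on
$[0,\infty)$ if and only if
\[
I_e(|\nu_g|)<\infty\quad
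\text{for each endpoint $e$ at which $Y$ exits.}
\]
Its decomposition is then
$g(Y_t)=g(x_0)+M_{t\wedge\zeta}+A_{t\wedge\zeta}$, $t\ge0$.
\end{theorem}

Our method also yields the companion results of \cite{MU15}, which we
state, as is done there, for exit at $l$ only. The first is the sufficient
condition \cite[Th.~3.7]{MU15}.

\begin{theorem}
\label{th:suff}
Assume \eqref{eq:ass} and let $Y$ exit at $l$ but not at $r$. If $\nu_g$
or $-\nu_g$ is a positive measure on $(l,a)$ for some $a\in J$, then
$g(Y)$ is a semimartingale.
\end{theorem}

The second describes how the semimartingale property can fail.

\begin{definition}[{\cite[Def.~3.14]{MU15}}]
Suppose that $g(Y)$ is not a semimartingale. It is of the
\emph{first kind} if, a.s.\ on $\{\zeta<\infty\}$, both $M_t$ and $A_t$
have finite limits as $t\uparrow\zeta$. It is of the \emph{second kind}
if, a.s.\ on $\{\zeta<\infty\}$, both have upper limit $+\infty$ and lower
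limit $-\infty$.
\end{definition}

Put $\kappa_g(dy)=(g'_+(y))^2\,dy$. The next statement combines
Theorems~3.12 and~3.15 of \cite{MU15}.

\begin{theorem}
\label{th:kinds}
Assume \eqref{eq:ass} and let $Y$ exit at $l$ but not at $r$.

(i) $g(Y)$ is a non-semimartingale of the first kind exactly when
$I_l(\kappa_g)<\infty$ and $I_l(|\nu_g|)=\infty$. Then
$(M_{t\wedge\zeta})_{t\ge0}$ is a continuous local martingale, while
$\Var A_\zeta=\infty$ a.s.\ on $\{\zeta<\infty\}$.

(ii) $g(Y)$ is a non-semimartingale of the second kind exactly when
$I_l(\kappa_g)=\infty$. In particular, $I_l(\kappa_g)<\infty$ is necessary
for $g(Y)$ to be a semimartingale.
\end{theorem}

%============================================
\section{Finiteness of Additive Functionals}
\label{sec:add}
The following lemma is the integral test \cite[Th.~6.4]{MU15}. Its proof
is where the simplification takes place.

\begin{lemma}
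\label{lem:key}
Let $\nu$ be a locally finite positive measure on $J$, and let
$e\in\{l,r\}$ with $s(e)$ finite. Then, a.s.\ on $\Lambda_e$,
\[
A^\nu_\zeta<\infty\quad\Longleftrightarrow\quad I_e(\nu)<\infty.
\]
\end{lemma}

\begin{proof}
Let $k$ be the right-continuous nondecreasing function on $J$ with
$k(x_0)=0$ and $dk(y)=\nu(dy)/\rho(y)$. Set
\begin{equation}
\label{eq:v}
v(x)=2\int_{x_0}^xk(z)\rho(z)\,dz,\quad x\in J.
\end{equation}
Since $v'_+=2k\rho$ has locally finite variation, $v$ is a dc function,
and $\nu_v=\nu$ by~\eqref{eq:nu}. By monotone convergence and Tonelli's
theorem,
\begin{equation}
\label{eq:vl}
\lim_{x\downarrow l}v(x)
=2\int_l^{x_0}\rho(z)\int_{(z,x_0]}\frac{\nu(dy)}{\rho(y)}\,dz
=2I_l(\nu)
\end{equation}
if $e=l$, and likewise $\lim_{x\uparrow r}v(x)=2I_r(\nu)$ if $e=r$.
Formula~\eqref{eq:IT} reads
\[
M^v_t=v(Y_t)-A^\nu_t,\quad t\in[0,\zeta).
\]
On $\Lambda_e$, as $t\uparrow\zeta$, we have $v(Y_t)\to2I_e(\nu)$ and
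$A^\nu_t\to A^\nu_\zeta$, both limits lying in $[0,\infty]$. If exactly
one of them is infinite, then $M^v_t$ tends to $+\infty$ or to $-\infty$.
By Proposition~\ref{prop:mart}(i) this has probability zero.
\end{proof}

\begin{remark}
For $\nu(dy)=\sigma^{-2}(y)\,dy$ we have $A^\nu_t=t$, so the lemma decides
whether $\zeta$ is finite on $\Lambda_e$. The integral condition in
Feller's test for explosions is thus a special case of the lemma.
\end{remark}

%============================================
\section{Proofs of Theorems from Section~\ref{sec:char}}
\label{sec:proofs}
Theorem~\ref{th:main} is proved in items~\ref{it:var}--\ref{it:main}, and
the other two theorems in items~\ref{it:suff} and~\ref{it:kinds}. By
\eqref{eq:IT} and~\eqref{eq:ass},
\begin{equation}
\label{eq:sum}
M_t+A_t\text{ has a finite limit as }t\uparrow\zeta,
\text{ a.s.\ on }\{\zeta<\infty\}.
\end{equation}

\newitem
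\label{it:var}
We first compute $\Var A$. Write $\nu_g=\eps\,|\nu_g|$ with a Borel
function $\eps\colon J\to\{-1,1\}$. Since $dL^y_u$ is carried by
$\{u:Y_u=y\}$, for each $y$ we have a.s.
\[
\eps(y)L^y_t=\int_0^t\eps(Y_u)\,dL^y_u,\quad t\in[0,\zeta).
\]
By Fubini's theorem, a.s.\ this holds for $|\nu_g|$-almost every $y$.
Integration against $|\nu_g|(dy)$ gives
$A_t=\int_0^t\eps(Y_u)\,dA^{|\nu_g|}_u$. As $|\eps|=1$, we obtain
\begin{equation}
\label{eq:var}
\Var A_t=A^{|\nu_g|}_t,\quad t\in[0,\zeta).
\end{equation}

\newitem
\label{it:red}
Next we show that $g(Y)$ is a semimartingale if and only if
\begin{equation}
\label{eq:fin}
\Var A_\zeta<\infty\quad\text{a.s.\ on }\{\zeta<\infty\}.
\end{equation}
Suppose that the continuous process $g(Y)$ is a semimartingale. By
uniqueness of the decomposition of a continuous semimartingale, its finite
variation part agrees with $A$ on each $[0,\tau_n]$, and hence on
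$[0,\zeta)$. This gives~\eqref{eq:fin}.

Conversely, assume~\eqref{eq:fin}. Then $A$ has a finite limit $A_\zeta$
a.s.\ on $\{\zeta<\infty\}$, and $(A_{t\wedge\zeta})_{t\ge0}$ is a
continuous adapted process of finite variation on bounded intervals.
By~\eqref{eq:sum}, $M$ also has a finite limit a.s.\ on
$\{\zeta<\infty\}$, so $(M_{t\wedge\zeta})_{t\ge0}$ is a local martingale
by Proposition~\ref{prop:mart}(ii). Thus
$g(Y_t)=g(x_0)+M_{t\wedge\zeta}+A_{t\wedge\zeta}$ is a semimartingale.

\newitem
\label{it:main}
Up to a null set, $\{\zeta<\infty\}$ is the union of the events
$\Lambda_e\cap\{\zeta<\infty\}$ over the endpoints $e$ at which $Y$ exits.
Each of these events has positive probability. By \eqref{eq:var} and
Lemma~\ref{lem:key} with $\nu=|\nu_g|$, condition~\eqref{eq:fin} therefore
holds if and only if $I_e(|\nu_g|)<\infty$ for every such~$e$. This proves
Theorem~\ref{th:main}.\qed

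\newitem
\label{it:suff}
In Theorem~\ref{th:suff} we may assume that $\nu_g\ge0$ on $(l,a)$, after
replacing $g$ by $-g$ if necessary. Let $v$ be the function~\eqref{eq:v}
for $\nu=|\nu_g|$. Then $\nu_{v-g}=0$ on $(l,a)$. By~\eqref{eq:nu},
$(v-g)'_+/\rho$ is constant there, that is, $v=g+\alpha s+\beta$ on
$(l,a)$ for some $\alpha,\beta\in\bbR$. Since $g(l)$ and $s(l)$ are
finite, \eqref{eq:vl} gives $I_l(|\nu_g|)<\infty$, and
Theorem~\ref{th:main} applies.\qed

\newitem
\label{it:kinds}
We turn to Theorem~\ref{th:kinds}. Here $\{\zeta<\infty\}$ has positive
probability and is a.s.\ contained in $\Lambda_l$. The occupation times
formula gives $\la M\ra=A^{\kappa_g}$. Combining Lemma~\ref{lem:key} for
$\nu=\kappa_g$ with Proposition~\ref{prop:mart}(i) and~\eqref{eq:sum}, we
find that a.s.\ on $\{\zeta<\infty\}$:
\begin{itemize}
\item if $I_l(\kappa_g)<\infty$, then $M$ and $A$ have finite limits at
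$\zeta$;
\item if $I_l(\kappa_g)=\infty$, then $M$ and $A$ have upper limit
$+\infty$ and lower limit $-\infty$ at $\zeta$.
\end{itemize}
In the second case \eqref{eq:fin} fails, so $g(Y)$ is a non-semimartingale
of the second kind. In the first case, by Theorem~\ref{th:main}, $g(Y)$ is
a non-semimartingale exactly when $I_l(|\nu_g|)=\infty$, and it is then of
the first kind. The two kinds exclude each other because
$\PP(\zeta<\infty)>0$, so both equivalences follow. The remaining
assertions in~(i) follow from Proposition~\ref{prop:mart}(ii), and from
\eqref{eq:var} together with Lemma~\ref{lem:key}.\qed

\begin{remark}
Remarks~3.8 and~3.13 of \cite{MU15} single out two deterministic
implications that are proved there by probabilistic means, and comment
that analytic proofs do not seem immediate (the Brownian case is treated
analytically in \cite[Sec.~5]{MU15}). The first is that the sign condition
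of Theorem~\ref{th:suff} implies $I_l(|\nu_g|)<\infty$, and
item~\ref{it:suff} is an analytic proof of this.

The second is that $I_l(|\nu_g|)<\infty$ implies $I_l(\kappa_g)<\infty$.
To see this analytically, put, for $x\in(l,x_0]$,
\[
H(x)=|g'_+(x_0)|+2\int_{(x,x_0]}\frac{|\nu_g|(dy)}{\rho(y)},
\qquad G(x)=\int_l^xH(z)\rho(z)\,dz.
\]
As in~\eqref{eq:vl},
$G(x_0)=|g'_+(x_0)|\,|s(l)|+2I_l(|\nu_g|)<\infty$. By \eqref{eq:nu} and
$\rho(x_0)=1$ we have $|g'_+|\le H\rho$. Since $H$ is nonincreasing, we
also have $(s-s(l))H\le G$. Hence
\[
I_l(\kappa_g)\le\int_l^{x_0}(s-s(l))H^2\rho\,dx
\le\int_l^{x_0}GG'\,dx=\tfrac12G(x_0)^2<\infty.
\]
\end{remark}

%============================================
\appendix
\section{Behaviour of Continuous Local Martingales}
\label{app}
For completeness we recall the standard proof of
Proposition~\ref{prop:mart}, in a form that needs no time change. We use
the convention $\inf\emptyset=\infty$.

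(i) For an integer $m\ge1$ let $\xi_m=\inf\{t<\zeta:N_t\le-m\}$ and
$Z_t=m+N_{t\wedge\xi_m}$, $t<\zeta$. Each $Z^{\tau_n}$ is a nonnegative
local martingale, and hence a supermartingale. By Doob's inequality, its
expected number of upcrossings of $[a,b]$, $0\le a<b$, is at most
$a/(b-a)$. Letting $n\to\infty$, we see that a.s.\ $Z$ has finitely many
upcrossings on $[0,\zeta)$ of every such interval with rational endpoints.
So $Z_t$ has a limit as $t\uparrow\zeta$, which is finite by Fatou's lemma
applied to $(Z_{\tau_n})$. Taking all $m$, and arguing in the same way for
$-N$, we obtain:
\begin{equation}
\label{eq:one}
\begin{gathered}
\text{a.s., if $N$ is bounded below or bounded above on $[0,\zeta)$,}\\
\text{then it has a finite limit at $\zeta$.}
\end{gathered}
\end{equation}
Thus $N$ either converges to a finite limit or has upper limit $+\infty$
and lower limit $-\infty$.

Now apply \eqref{eq:one} to the local martingale $N^2-\la N\ra$. Where $N$
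converges, this process is bounded above, so it converges and
$\la N\ra_\zeta<\infty$. Where $\la N\ra_\zeta<\infty$, it is bounded
below, so it converges. Then $N$ is bounded and converges
by~\eqref{eq:one}.

(ii) The process $\widetilde N_t=N_{t\wedge\zeta}=\lim_nN_{t\wedge\tau_n}$
is adapted and continuous on $[0,\infty)$. Hence the stopping times
$\eta_m=\inf\{t\ge0:|\widetilde N_t|\ge m\}$ increase to $\infty$. For
fixed $m$, the processes $N^{\tau_n\wedge\eta_m}$ are martingales bounded
by $m$, and they converge pointwise to $\widetilde N^{\eta_m}$ as
$n\to\infty$. By bounded convergence, $\widetilde N^{\eta_m}$ is a
martingale.\qed

%============================================
\end{document}
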